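\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MD}{\ensuremath{\textsc{MinDistance}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{A Short Proof of the Intractability of the Minimum Distance Problem for Regular LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jia, Peng, Liu, Wang and Yan recently proved that the minimum distance problem (MDP) is $\mathrm{NP}$-complete on $(J,K)$-regular Tanner graphs for all fixed $J,K\geq3$. We give a short, elementary proof by one reduction that treats all degree pairs alike. The input is rewritten as a system with degrees at most three, and $K$ copies of this system are taken. The missing edges can then be supplied $K$ at a time: by a new check node on the variable side, and by a high-girth graph with one check node deleted on the check side. The only external result used is Vardy's theorem for unrestricted codes. We also reprove the companion results for left regular graphs, including the $\mathrm{W}[1]$-completeness of the exact-weight variant. Finally, we show that $\mathrm{NP}$-completeness persists on $(J,K)$-regular graphs without $4$-cycles, as Jia et al.\ conjectured.
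\end{abstract}

\begin{IEEEkeywords}
Regular LDPC codes, minimum distance, girth, NP-completeness, W[1]-completeness.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{L}{ow-density} parity-check (LDPC) codes \cite{Gallager62} are defined by sparse bipartite graphs, and a standard design choice is to fix the degree on each side of the graph. Codewords of small weight are one source of the error floor of such codes \cite{Richardson03}. It is therefore natural to ask whether fixing the degrees makes the \emph{minimum distance problem} (MDP) any easier.

For general codes the problem is well understood. Berlekamp, McEliece and van Tilborg \cite{Berlekamp78} proved that deciding the existence of a codeword of prescribed weight is $\mathrm{NP}$-complete. Vardy \cite{Vardy97} proved the same for the MDP, and Dumer, Micciancio and Sudan \cite{Dumer03} obtained inapproximability results. Downey et al.\ \cite{Downey99} showed that the exact-weight problem is $\mathrm{W}[1]$-hard, and Arvind et al.\ \cite{Arvind16} extended this to column weight three. For sparse matrices, the hardness of finding stopping and trapping sets is studied in \cite{McGregor10}, and that of the covering radius in \cite{Battaglioni26}.

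The regular case was settled by Jia, Peng, Liu, Wang and Yan \cite{Jia26}, whose proof is the only earlier one we know. They showed that, for all fixed $J,K\geq3$, the MDP is $\mathrm{NP}$-complete on $(J,K)$-regular Tanner graphs. They also showed that on $J$-left regular graphs the MDP is $\mathrm{NP}$-complete and its exact-weight variant is $\mathrm{W}[1]$-complete. Their argument passes through the $3$-left regular, $(3,3)$-regular and $(3,K)$-regular problems in turn and then inducts on $J$. Exact degrees must be restored at each stage, and one of the gadgets is built from Morgenstern's Ramanujan graphs \cite{Morgenstern94}.

In this paper, we reprove all of these results and make the degrees exact only once. The observation behind the simplification is that, in $K$ copies of a Tanner graph, missing edges come in groups of $K$. A group on the variable side is filled by one check node of degree $K$. A group on the check side is filled by the $K$ edges left loose when a check node is deleted from a $(J,K)$-regular graph. The construction also leads quickly to a proof of the conjecture in \cite[Sec.~VII]{Jia26} on graphs without $4$-cycles.

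The ingredients are not new. Splitting checks, repeating variables to dominate auxiliary weight, joining copies by global checks, and padding checks with a high-girth gadget that has one unconstrained check all occur in \cite{Jia26}. Making a graph regular by joining copies of it is a classical device of K\"onig \cite{Konig36}. We obtain high girth by edge switching, in the manner of Erd\H{o}s and Sachs \cite{Erdos63} and Gallager \cite[App.~C]{Gallager63}, and our weight estimate is Tanner's tree bound \cite{Tanner81} with one branch discarded. Our contribution is a way of combining these ideas that needs no intermediate regular problem.

\section{Overview}\label{sec:overview}

The main reduction has three steps,
\[
H\ \longrightarrow\ \G\ \longrightarrow\ \G^{[K]}\ \longrightarrow\ \G^{\star}.
\]
The first step turns an arbitrary parity-check matrix $H$ into a Tanner graph $\G$ with degrees at most three. The second couples $K$ copies of $\G$, which raises every variable degree to $J$ and doubles the minimum distance. The third attaches gadgets, which raise every check degree to $K$ and carry only zeros in every codeword of low weight.

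Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:inter} gives the first two steps. These already suffice for the left regular results of Section~\ref{sec:left}. Section~\ref{sec:regular} gives the third step and proves the main result, Theorem~\ref{thm:main}; it does not depend on Section~\ref{sec:left}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tanner Graphs and Codewords}

A \emph{Tanner graph} $\G$ is a simple bipartite graph whose two classes of nodes are called \emph{variables} and \emph{checks}. A \emph{word} assigns an element of $\F_2$ to each variable, and its \emph{weight} $\wt$ is its number of ones. A word \emph{satisfies} a check if its values on the neighbors of that check sum to zero. A \emph{codeword} satisfies every check. We write $d(\G)$ for the least weight of a nonzero codeword, with $d(\G)=\infty$ if there is none. Parity-check matrices and homogeneous linear systems over $\F_2$ are identified with their Tanner graphs.

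The graph is \emph{$J$-left regular} if all variables have degree $J$, and \emph{$(J,K)$-regular} if in addition all checks have degree $K$. Its \emph{girth} is the length of a shortest cycle. The supports of nonzero codewords are also known as nonempty $(a,0)$-trapping sets. They are likewise the nonempty even covers of the hypergraph whose vertices are the checks and whose hyperedges are the neighborhoods of the variables. Our results hold verbatim in these two formulations.

\subsection{Problem Formulations}

Given a Tanner graph $\G$ and an integer $w>0$, the problem \MD\ asks whether $d(\G)\leq w$, and the problem $\MD^{=}$ asks whether $\G$ has a codeword of weight exactly $w$. The subscripts $J$ and $(J,K)$ restrict the input to $J$-left regular and $(J,K)$-regular graphs, respectively. All these problems are in $\mathrm{NP}$, with a codeword as certificate. Throughout, $J,K\geq3$ are fixed, and implied constants may depend on them.

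\subsection{Complexity-Theoretic Background}

The $\mathrm{NP}$-hardness proofs rely on one cited result.

\begin{theorem}[Vardy \cite{Vardy97}]\label{thm:vardy}
The unrestricted problem \MD\ is $\mathrm{NP}$-complete.
\end{theorem}

For the parameterized result we use two standard facts. First, \textsc{Multicolored Clique} is $\mathrm{W}[1]$-hard with parameter $k$ \cite{Fellows09}. Its input is a $k$-partite graph with parts $V_1,\ldots,V_k$, where $k\geq2$, and it asks for a clique with one vertex in each part. Second, deciding whether a given single-tape nondeterministic Turing machine accepts the empty input within $k$ steps is in $\mathrm{W}[1]$ with parameter $k$ \cite{Downey13}.

\section{Intermediate Transformations}\label{sec:inter}

The first transformation produces graphs with the following property, and the second one uses it.

\begin{definition}\label{def:adm}
A Tanner graph is \emph{$J$-admissible} if all variables have degree at most $J$ and every nonzero codeword equals one at some variable of degree less than $J$.
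\end{definition}

\subsection{Sparsification}

We compute each parity check through its partial sums, and we repeat each original variable often enough to outweigh all the partial sums together.

\begin{lemma}\label{lem:sparse}
From an instance $(H,w)$ of \MD, one can construct in polynomial time a Tanner graph $\G$ and a polynomially bounded positive integer $u$ such that:
\begin{enumerate}
\item[(i)] variables have degree two or three, and checks have degree at most three;
\item[(ii)] $\G$ is $J$-admissible for every $J\geq3$;
\item[(iii)] $d(H)\leq w$ if and only if $d(\G)\leq u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be an $m\times n$ matrix. We may assume that $m,n\geq2$, by taking the direct sum with a $2\times2$ identity matrix, and that $w\leq n$. Put $M=mn$ and $u=M(w+1)-1$. The variables of $\G$ are $x_{j,t}$ for $1\leq j\leq n$, $1\leq t\leq M$, and $s_{i,j}$ for $1\leq i\leq m$, $1\leq j<n$. The checks are
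\begin{align}
x_{j,t}+x_{j,t+1}&=0 &&(1\leq j\leq n,\ 1\leq t\leq M),\label{eq:ring}\\
s_{i,j-1}+H_{i,j}\,x_{j,i}+s_{i,j}&=0 &&(1\leq i\leq m,\ 1\leq j\leq n),\label{eq:sum}
\end{align}
where $x_{j,M+1}$ means $x_{j,1}$, and $s_{i,0}$ and $s_{i,n}$ mean $0$. Each $s_{i,j}$ lies in two checks. Each $x_{j,t}$ lies in two checks of type \eqref{eq:ring} and at most one of type \eqref{eq:sum}. This gives (i).

The checks \eqref{eq:ring} say that $x_{j,1},\ldots,x_{j,M}$ have a common value $x_j$. The checks \eqref{eq:sum} then say that $s_{i,j}=\sum_{k\leq j}H_{i,k}x_k$ and that $x=(x_1,\ldots,x_n)$ is a codeword of $H$. Thus the codewords $y$ of $\G$ are in linear bijection with the codewords $x$ of $H$. If $y\neq0$, then some $x_{j,M}$ equals one, and this variable has degree two because $M>m$. This gives (ii). There are fewer than $M$ variables $s_{i,j}$, so
\[
M\wt(x)\leq\wt(y)<M(\wt(x)+1).
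\]
Hence $\wt(y)\leq u$ exactly when $\wt(x)\leq w$, which gives (iii).
\end{proof}

\subsection{Coupling of Copies}

Let $\G$ be $J$-admissible and let $r\geq2$. The \emph{coupling} $\G^{[r]}$ with left degree $J$ is built from $r$ disjoint copies of $\G$. Write $a^{1},\ldots,a^{r}$ for the copies of a node $a$. For each variable $v$ of $\G$, add $J-\deg(v)$ new checks, each adjacent to $v^{1},\ldots,v^{r}$. The result is $J$-left regular, and the new checks have degree $r$.

\begin{lemma}\label{lem:couple}
The codewords of $\G^{[r]}$ are the tuples $(y^{1},\ldots,y^{r})$ of codewords of $\G$ with $y^{1}+\cdots+y^{r}=0$. In particular, $d(\G^{[r]})=2d(\G)$.
\end{lemma}

\begin{proof}
The copied checks say that each $y^{i}$ is a codeword of $\G$. The new checks say that the codeword $y^{1}+\cdots+y^{r}$ vanishes at all variables of degree less than $J$. By admissibility, this holds exactly when the sum is zero. A nonzero tuple with zero sum has at least two nonzero entries, so its weight is at least $2d(\G)$. The tuples $(y,y,0,\ldots,0)$ attain this bound.
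\end{proof}

\section{Left Regular Minimum Distance Problem}\label{sec:left}

When check degrees are unconstrained, two copies are enough. The next theorem is from \cite{Jia26}, where the $\mathrm{W}[1]$-hardness is deduced from \cite{Arvind16}. For completeness we derive that part directly, using the usual vertex-and-edge encoding of a clique.

\begin{theorem}\label{thm:left}
For every fixed $J\geq3$, the problem $\MD_J$ is $\mathrm{NP}$-complete, and $\MD_J^{=}$ is $\mathrm{W}[1]$-complete with parameter $w$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:sparse} and~\ref{lem:couple}, the map $(H,w)\mapsto(\G^{[2]},2u)$ reduces \MD\ to $\MD_J$. Theorem~\ref{thm:vardy} gives the first claim.

For membership in $\mathrm{W}[1]$ we argue as in \cite{Jia26}. A machine with one tape symbol for each node guesses $w$ variables and writes down each of them with its $J$ neighbors. By pairwise comparisons, it verifies that the variables are distinct and that every check was written an even number of times. Its size is polynomial in $w$ and the size of the graph, and it takes $w^{O(1)}$ steps.

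For hardness, take an instance of \textsc{Multicolored Clique}. Introduce an unknown $x_v$ for each vertex, an unknown $y_e$ for each edge, and one more unknown $z$. Let $E(v,j)$ be the set of edges from $v$ to $V_j$, and impose
\begin{align}
z&=\sum_{v\in V_i}x_v &&(1\leq i\leq k),\label{eq:part}\\
x_v&=\sum_{e\in E(v,j)}y_e &&(v\in V_i,\ j\neq i).\label{eq:edge}
\end{align}
Give $z$ the cost $2k+1$ and every other unknown the cost $2k$. The cost of a solution is the total cost of its unknowns equal to one, which we call selected. Put
\[
T=2k+1+2k\left(k+\tbinom{k}{2}\right).
\]
Selecting $z$ and the vertices and edges of a multicolored clique gives a solution of cost $T$. Conversely, a solution of the odd cost $T$ selects $z$ and exactly $k+\binom k2$ other unknowns. By \eqref{eq:part} it selects a vertex $v_i$ in each part $V_i$, and by \eqref{eq:edge} it selects an edge between every two parts. This accounts for all the selected unknowns. By \eqref{eq:edge} again, the unique selected edge between $V_i$ and $V_j$ contains both $v_i$ and $v_j$. So $v_1,\ldots,v_k$ form a clique.

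Each unknown occurs in at most $k$ equations. Replace an unknown of cost $a$ by a ring of $a$ copies, tied together as in \eqref{eq:ring}, and use a different copy for each occurrence. The codewords of the resulting graph $\G$ correspond to the solutions, with weight equal to cost. All variables have degree at most three, and every ring contains a variable of degree two because $a>k$. Hence $\G$ is $J$-admissible. By Lemma~\ref{lem:couple}, the codewords of $\G^{[2]}$ are the pairs $(y,y)$ with $y$ a codeword of $\G$. Therefore $\G^{[2]}$ has a codeword of weight exactly $2T$ if and only if the clique exists. The construction takes polynomial time, and $T$ depends only on $k$.
\end{proof}

\section{Biregular Minimum Distance Problem}\label{sec:regular}

It remains to raise the check degrees without creating codewords of low weight. We first construct the gadget and then give the reduction.

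\subsection{A High-Girth Gadget}

\begin{lemma}\label{lem:girth}
Given $g\geq4$, a $(J,K)$-regular Tanner graph of girth greater than $g$ can be constructed deterministically in time $2^{O(g)}$.
\end{lemma}

\begin{proof}
Let $\Delta=\max\{J,K\}$. Start with $\Delta^{g+2}$ disjoint copies of the complete bipartite graph on $K$ variables and $J$ checks. This graph is $(J,K)$-regular.

Suppose that the current graph has girth $\ell\leq g$. Choose an edge $vc$ on an $\ell$-cycle, where $v$ is the variable. Fewer than $\Delta^{g+2}$ nodes lie within distance $g+1$ of $v$, so some variable $v'$ does not. Let $c'$ be a neighbor of $v'$. Every path from $\{v,c\}$ to $\{v',c'\}$ has length at least $g$. Replace the edges $vc$ and $v'c'$ by $vc'$ and $v'c$. The graph remains simple and $(J,K)$-regular.

Consider a cycle through a new edge. Removing the new edges from it leaves one or two paths of the old graph. If one of these paths joins $\{v,c\}$ to $\{v',c'\}$, the cycle is longer than $g$. Otherwise, the cycle uses both new edges and one of the paths joins $v$ to $c$. That path forms a cycle of the old graph together with $vc$, so it has at least $\ell-1$ edges. In both cases the cycle under consideration is longer than $\ell$.

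Thus the switch creates no cycle of length at most $\ell$, and it removes the edge $vc$. Either the girth increases, or it stays the same and fewer edges lie on $\ell$-cycles. If $E$ is the edge set, the girth exceeds $g$ after at most $g|E|$ switches. Each switch is found by breadth-first searches, and $|E|=2^{O(g)}$.
\end{proof}

\begin{lemma}\label{lem:gadget}
Given $W\geq2$, one can construct in time $W^{O(1)}$ a $(J,K)$-regular Tanner graph $\B$ and a check $\rho$ of $\B$ such that every nonzero word satisfying all checks other than $\rho$ has weight greater than $W$.
\end{lemma}

\begin{proof}
Put $t=\lceil\log_2W\rceil$. Take $\B$ from Lemma~\ref{lem:girth} with $g=4t$, and let $\rho$ be any check. Let $S$ be the support of a word as in the statement, and fix $v_0\in S$. Since the girth exceeds $4t$, the nodes within distance $2t$ of $v_0$ form a tree rooted at $v_0$. The root has $J\geq3$ branches, so two of them avoid $\rho$.

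In these two branches every check is satisfied, so a check whose parent is in $S$ also has a child in $S$. Moreover, each variable of depth less than $2t$ has $J-1\geq2$ children. By induction, the two branches together contain at least $2^{i}$ members of $S$ at depth $2i$, for $1\leq i\leq t$. Counting $v_0$ as well, we get $|S|>2^{t}\geq W$.
\end{proof}

\subsection{Intractability for Fixed Degrees $J,K\geq3$}

\begin{theorem}\label{thm:main}
For all fixed $J,K\geq3$, the problem $\MD_{(J,K)}$ is $\mathrm{NP}$-complete.
\end{theorem}

\begin{proof}
Given an instance $(H,w)$ of \MD, take $(\G,u)$ from Lemma~\ref{lem:sparse} and form the coupling $\G^{[K]}$ with left degree $J$. Take $(\B,\rho)$ from Lemma~\ref{lem:gadget} with $W=2u$, and let $b_1,\ldots,b_K$ be the neighbors of $\rho$. For each check $c$ of $\G$, do the following $K-\deg_{\G}(c)$ times: add a fresh copy of $\B-\rho$, called a \emph{gadget}, and join its variable $b_i$ to $c^{i}$ for $i=1,\ldots,K$. Call the result $\G^{\star}$. The construction takes polynomial time because $u$ is polynomially bounded.

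Each $b_i$ regains the edge it lost with $\rho$, and each $c^{i}$ gains $K-\deg_{\G}(c)$ edges. All other variables already had degree $J$, and all other checks already had degree $K$. So $\G^{\star}$ is $(J,K)$-regular.

The checks of a gadget have no neighbors outside it. Hence a codeword of $\G^{\star}$, restricted to a gadget, satisfies all checks of $\B$ other than $\rho$. If the codeword has weight at most $2u$, then by Lemma~\ref{lem:gadget} it vanishes on every gadget, and so it is a codeword of $\G^{[K]}$ extended by zeros. Conversely, every codeword of $\G^{[K]}$ extended by zeros is a codeword of $\G^{\star}$. By Lemmas~\ref{lem:couple} and~\ref{lem:sparse},
\begin{align*}
d(\G^{\star})\leq2u&\iff d(\G^{[K]})\leq2u\\
&\iff d(\G)\leq u\iff d(H)\leq w.
\end{align*}
This is a Karp reduction from \MD, and Theorem~\ref{thm:vardy} completes the proof.
\end{proof}

\subsection{Graphs Without $4$-Cycles}

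A Tanner graph has no $4$-cycle exactly when its hypergraph is linear, that is, when any two hyperedges share at most one vertex. The following corollary is therefore the conjecture of \cite[Sec.~VII]{Jia26} on even covers of $J$-uniform, $K$-regular linear hypergraphs.

\begin{corollary}\label{cor:linear}
For all fixed $J,K\geq3$, the problem $\MD_{(J,K)}$ remains $\mathrm{NP}$-complete on Tanner graphs without $4$-cycles.
\end{corollary}

\begin{proof}
A $4$-cycle amounts to two checks with two common neighbors. We examine the three steps of the reduction.

The graph $\G$ of Lemma~\ref{lem:sparse} has no $4$-cycle. Indeed, two checks of type \eqref{eq:ring} share at most one variable because $M\geq4$. A check of type \eqref{eq:sum} contains at most one $x$-variable, and two such checks share no $x$-variable and at most one $s$-variable.

Coupling creates no $4$-cycle if all variables have degree at least $J-1$. In that case the new checks have pairwise disjoint neighborhoods, and each of them has only one neighbor in each copy.

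Attaching gadgets creates no $4$-cycle. A gadget variable has at most one neighbor outside its gadget. So a $4$-cycle through it uses a check of the gadget, and both variables of the cycle lie in that gadget. No outside check has two neighbors in one gadget. The cycle would therefore lie in $\B$, whose girth exceeds four.

All variables of $\G$ have degree at least two, so these observations prove the corollary for $J=3$. For $J>3$, a $(J-1,K)$-regular graph is $J$-admissible, and coupling $K$ copies of it gives a $(J,K)$-regular graph. (This special case of coupling is the left-degree amplification of \cite{Jia26}.) It creates no $4$-cycle, and by Lemma~\ref{lem:couple} it doubles the minimum distance. The corollary follows by induction on $J$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Three choices account for the brevity of the proof of Theorem~\ref{thm:main}. First, Lemma~\ref{lem:sparse} only bounds the degrees, and admissibility lets us repair all variable degrees at once. This removes the padding of hyperedges, the degree-preserving replication gadget, and the whole separate treatment of the $(3,3)$-regular case in \cite{Jia26}.

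Second, the gadget serves $K$ checks at a time, so it is simply a subgraph of a regular graph. The gadget of \cite{Jia26} serves a single check. It must be rewired to obtain a node of degree $K-3$, and its girth must then be estimated again.

Third, the reduction only needs girth proportional to the logarithm of the size, with any positive constant. Edge switching provides this for every pair $(J,K)$. It replaces Ramanujan graphs, Dirichlet's theorem on primes in progressions, and the search for irreducible polynomials.

We have not tried to optimize the size of the reduction. Corollary~\ref{cor:linear} also does not extend as it stands to arbitrarily large girth, since coupling creates $8$-cycles.

\section{Conclusion}\label{sec:conclusion}

We have given elementary proofs of the following statements for all fixed $J,K\geq3$:
\begin{itemize}
\item[(i)] on $J$-left regular Tanner graphs, the MDP is $\mathrm{NP}$-complete and its exact-weight variant is $\mathrm{W}[1]$-complete;
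\item[(ii)] on $(J,K)$-regular Tanner graphs, the MDP is $\mathrm{NP}$-complete;
\item[(iii)] statement (ii) still holds when $4$-cycles are forbidden.
\end{itemize}
Statements (i) and (ii) are the theorems of \cite{Jia26}, and (iii) was conjectured there.

\begin{thebibliography}{99}

\bibitem{Gallager62}
R.~G. Gallager, ``Low-density parity-check codes,'' \emph{IRE Trans. Inf. Theory}, vol.~8, no.~1, pp.~21--28, 1962.

\bibitem{Richardson03}
T.~Richardson, ``Error floors of LDPC codes,'' in \emph{Proc. 41st Allerton Conf. Commun., Control, Comput.}, 2003, pp.~1426--1435.

\bibitem{Berlekamp78}
E.~Berlekamp, R.~McEliece, and H.~van Tilborg, ``On the inherent intractability of certain coding problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp.~384--386, 1978.

\bibitem{Vardy97}
A.~Vardy, ``The intractability of computing the minimum distance of a code,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~6, pp.~1757--1766, 1997.

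\bibitem{Dumer03}
I.~Dumer, D.~Micciancio, and M.~Sudan, ``Hardness of approximating the minimum distance of a linear code,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~1, pp.~22--37, 2003.

\bibitem{Downey99}
R.~G. Downey, M.~R. Fellows, A.~Vardy, and G.~Whittle, ``The parametrized complexity of some fundamental problems in coding theory,'' \emph{SIAM J. Comput.}, vol.~29, no.~2, pp.~545--570, 1999.

\bibitem{Arvind16}
V.~Arvind, J.~K\"obler, S.~Kuhnert, and J.~Tor\'an, ``Solving linear equations parameterized by Hamming weight,'' \emph{Algorithmica}, vol.~75, no.~2, pp.~322--338, 2016.

\bibitem{McGregor10}
A.~McGregor and O.~Milenkovic, ``On the hardness of approximating stopping and trapping sets in LDPC codes,'' arXiv:0704.2258, 2007.

\bibitem{Battaglioni26}
M.~Battaglioni and F.~Marinelli, ``Hardness and inapproximability of the covering radius for LDPC codes,'' arXiv:2611.22617, 2026.

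\bibitem{Jia26}
C.~Jia, Q.~Peng, K.~Liu, G.~Wang, and G.~Yan, ``On the intractability of the minimum distance problem for regular LDPC codes,'' arXiv:2606.23161, 2026.

\bibitem{Morgenstern94}
M.~Morgenstern, ``Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$,'' \emph{J. Combin. Theory Ser. B}, vol.~62, no.~1, pp.~44--62, 1994.

\bibitem{Konig36}
D.~K\"onig, \emph{Theorie der endlichen und unendlichen Graphen}. Leipzig: Akademische Verlagsgesellschaft, 1936.

\bibitem{Erdos63}
P.~Erd\H{o}s and H.~Sachs, ``Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl,'' \emph{Wiss. Z. Univ. Halle-Wittenberg, Math.-Nat. Reihe}, vol.~12, pp.~251--258, 1963.

\bibitem{Gallager63}
R.~G. Gallager, \emph{Low-Density Parity-Check Codes}. Cambridge, MA: MIT Press, 1963.

\bibitem{Tanner81}
R.~M. Tanner, ``A recursive approach to low complexity codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~5, pp.~533--547, 1981.

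\bibitem{Fellows09}
M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette, ``On the parameterized complexity of multiple-interval graph problems,'' \emph{Theoret. Comput. Sci.}, vol.~410, no.~1, pp.~53--61, 2009.

\bibitem{Downey13}
R.~G. Downey and M.~R. Fellows, \emph{Fundamentals of Parameterized Complexity}. London: Springer, 2013.

\end{thebibliography}

\end{document}
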